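\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}

\begin{document}

\title[Twisted Thue inequalities]{An elementary treatment of the Thue inequalities twisted by powers of units of the simplest cubic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent{\sc R\'esum\'e.}
C.~Levesque et M.~Waldschmidt ont major\'e les solutions d'une famille d'in\'equations de Thue \`a deux param\`etres, li\'ee aux corps cubiques les plus simples, \`a l'aide de formes lin\'eaires en trois logarithmes. Nous d\'emontrons leur th\'eor\`eme avec le lemme de Siegel, un wronskien et l'in\'egalit\'e de Liouville. Les bornes obtenues sont plus fines et \'etablissent l'une de leurs conjectures.

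\medskip
\noindent{\sc Abstract.}
C.~Levesque and M.~Waldschmidt bounded the solutions of a two-parameter family of Thue inequalities, attached to the simplest cubic fields, by means of linear forms in three logarithms. We prove their theorem with Siegel's lemma, a Wronskian and Liouville's inequality. The resulting bounds are sharper, and they establish one of the conjectures of these authors.

\medskip
\noindent{\tt Key words:} Simplest cubic fields, families of Thue equations, effective Diophantine approximation.

\noindent{\tt AMS Classification:} Primary: 11D61, Secondary: 11D59, 11J68.
\par}

\section{Introduction}

The simplest cubic fields of D.~Shanks are the cyclic fields defined by the forms
$$
F_n(X,Y)=X^3-(n-1)X^2Y-(n+2)XY^2-Y^3\qquad(n\in\Z).
$$
The equations $F_n(x,y)=\pm1$ were solved by E.~Thomas \cite{T2} in 1990 for large $n$, and by M.~Mignotte \cite{M} in 1993 for the remaining values. Denote the roots of $f_n(X)=F_n(X,1)$ by
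$$
\lambda=\lambda_0>0,\qquad \lambda_1=-\frac1{\lambda+1},\qquad \lambda_2=-\frac{\lambda+1}{\lambda}.
$$
In 2015, C.~Levesque and M.~Waldschmidt \cite{LW} introduced the irreducible forms
$$
F_{n,a}(X,Y)=(X-\lambda_0^aY)(X-\lambda_1^aY)(X-\lambda_2^aY)\in\Z[X,Y]\qquad(a\in\Z,\ a\ne0)
$$
and obtained the following result, of which we give a short and self-contained proof.

\begin{theorem}[Levesque and Waldschmidt]\label{thm:LW}
There are effectively computable absolute constants $\kappa_1,\dots,\kappa_4$ such that all integers $n,a,m,x,y$ with $a\neq0$ and $0<|F_{n,a}(x,y)|\le m$ have the following properties.

{\rm (i)} If $m=1$ and $\max\{|x|,|y|\}\ge2$, then $\max\{|n|,|a|,|x|,|y|\}\le\kappa_1$.

{\rm (ii)} One has $\log\max\{|x|,|y|\}\le\kappa_2\mu$, where
$$
\mu=\begin{cases}(\log m+|a|\log|n|)(\log|n|)^2\log\log|n|&\text{if }|n|\ge3,\\ \log m+|a|&\text{if }|n|\le2.\end{cases}
$$

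{\rm (iii)} If $n\ge0$, $a\ge1$ and $|y|\ge2\sqrt[3]m$, then $a\le\kappa_3\mu'$, where
$$
\mu'=\begin{cases}(\log m+\log n)(\log n)\log\log n&\text{if }n\ge3,\\ 1+\log m&\text{if }n\le2.\end{cases}
$$

{\rm (iv)} If $xy\ne0$, $n\ge0$ and $a\ge1$, then
$$
a\le\kappa_4\max\left\{1,\ (1+\log|x|)\log\log(n+3),\ \log|y|,\ \frac{\log m}{\log(n+2)}\right\}.
$$
\end{theorem}

It turns out to be easier to prove more.

\begin{theorem}\label{thm:main}
There are effectively computable absolute constants $\kappa_5,\kappa_6$ such that all integers $n,a,m,x,y$ with $axy\ne0$ and $|F_{n,a}(x,y)|\le m$ satisfy
\begin{equation}\label{eq:A}
\log\max\{|x|,|y|\}+|a|\log(|n|+3)\le\kappa_5\bigl(\log m+\log(|n|+3)\bigr).
\end{equation}
Moreover, unless $|a|=1$ and $x+y=0$, they satisfy
\begin{equation}\label{eq:B}
|n|\le\kappa_6m^2.
\end{equation}
\end{theorem}

Parts (ii), (iii) and (iv) of Theorem \ref{thm:LW} all follow from \eqref{eq:A}, and part (i) follows once \eqref{eq:B} is added. The exception in \eqref{eq:B} is needed, because $F_n(x,-x)=-x^3$ for every $n$. Substituting \eqref{eq:B} into \eqref{eq:A}, we also get the bound conjectured in \cite[\S1]{LW} for this family. We know of no earlier proof of it.

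\begin{corollary}
If $xy\ne0$, $|a|\ge2$ and $|F_{n,a}(x,y)|\le m$, then
$$
\max\{\log(|n|+3),\,|a|,\,\log|x|,\,\log|y|\}\le\kappa_7(1+\log m),
$$
with an effectively computable absolute constant $\kappa_7$.
\end{corollary}

The proof rests on one lower bound for $|\xi-1|$, where $\xi\in\Q(\lambda)$ has norm $\pm1$. This bound is uniform in $n$, and it is proved in full in \S\ref{sec:lower}. We apply it to one number to bound $x$ and $y$ (\S\ref{sec:siegel}), and to a second number to bound $a$ (\S\ref{sec:a}). When $n$ is large compared with $m$, one of these two numbers is a unit which lies too close to $1$, and this bounds $n$ (\S\S\ref{sec:norm}--\ref{sec:first}).

The roots of $f_{-n-1}$ are the inverses of those of $f_n$, and $\lambda_0\lambda_1\lambda_2=1$. Hence, as noted in \cite{LW},
$$
F_{-n-1,a}(X,Y)=F_{n,-a}(X,Y)=-F_{n,a}(Y,X).
$$
It is therefore enough to prove Theorem \ref{thm:main} when
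\begin{equation}\label{eq:hyp}
n\ge0,\qquad a\ge1,\qquad xy\ne0,\qquad m=|F_{n,a}(x,y)|\ge1.
\end{equation}

\section{Related results}

The proof in \cite{LW} applies lower bounds for linear forms in logarithms three times, twice with three logarithms, and it treats separately the ranges where $a$ is small or large compared with $n$. It also calls on \cite{T2} and \cite{MPL} for $a=1$, on a companion paper for bounded $n$, and on Thomas's fundamental units \cite{T1}. None of these results is used below.

In 2026, T.~Hilgart, C.~Premstaller and V.~Ziegler \cite{HPZ} found all the solutions for $m=1$, using linear forms in two logarithms and extensive computations. We do not recover their list, since our constants are not made numerical. The twists by $\lambda_0^s\lambda_1^t$, which are the subject of a second conjecture in \cite{LW}, are studied in \cite{HZ} and are not considered here.

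For $a=1$, bounds polynomial in $m$ and $n$ were obtained by G.~Lettl, A.~Peth\H o and P.~Voutier \cite{LPV} with the hypergeometric method. In 2026, F.~Amoroso, D.~Masser and U.~Zannier \cite{AMZ2} obtained polynomial bounds for a wide class of pencils of norm form equations, for large values of the parameter and with constants depending on the pencil. Their work is the closest to ours in spirit. It avoids linear forms in logarithms by using their bounded height theorem \cite{AMZ1}, which goes back to a lemma of F.~Beukers and H.\,P.~Schlickewei \cite{BS}.

The ideas behind \S\ref{sec:lower} have the following sources. Reducing a problem on a multiplicative group to one high power of a single number is due to E.~Bombieri \cite{B}; see Yu.~Bilu and Y.~Bugeaud \cite{BB} for the version with two logarithms, and \cite{CDT} for a recent approach. In the present family, the power of $\lambda_2$ is isolated in this way in \cite{HPZ}. The gain coming from numbers close to $1$ goes back to T.\,N.~Shorey \cite{Sh} and is part of the two-logarithm estimates of \cite{LMN}, so we claim no novelty for the shape of Proposition \ref{prop:lower}. Our auxiliary polynomial is a rough form of the approximations to binomial functions of K.~Mahler \cite{Ma}, and pairing Siegel's lemma with a Wronskian is a device of the Thue--Siegel method which is also used in \cite{AMZ1}. Finally, Lemma \ref{lem:norm} is a weak form of results of Thomas \cite{T1} and of F.~Lemmermeyer and A.~Peth\H o \cite{LP}.

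\section{Notation and two classical tools}\label{sec:notation}

The notations $U=O(V)$ and $U\ll V$ mean that $|U|\le\kappa V$ with an effectively computable absolute constant $\kappa$. A subscript $\epsilon$ allows $\kappa$ to depend, effectively, on $\epsilon$.

Let $n\ge0$, $N=n+3$ and $K=\Q(\lambda)$. The Galois group of $K$ is generated by $\sigma:\lambda_0\mapsto\lambda_1\mapsto\lambda_2$, and $f_n$ has discriminant $(n^2+n+7)^2$. From $f_n(1)=f_n(n)<0<f_n(n+2)$ we get
$$
\max\{1,n\}<\lambda<n+2,\qquad\text{hence}\qquad N^{-1}<|\lambda_i|<N.
$$
The absolute values $\lambda$, $1+1/\lambda$, $1/(\lambda+1)$ of the roots are distinct. Let $\rho>1$ be the least quotient of one of them by a smaller one. For $n\ge2$ we have $\rho=\lambda^2/(\lambda+1)>n-1$. Thus, for all $n\ge0$,
\begin{equation}\label{eq:rho}
N\ll\rho\qquad\text{and}\qquad\log N\ll\log\rho.
\end{equation}

For $\xi\in K^\times$, put $\ell(\xi)=(\log|\xi|,\log|\sigma\xi|,\log|\sigma^2\xi|)$, and let $\|\xi\|$ be the largest absolute value of the coordinates of $\ell(\xi)$. With $\tau=\log(1+1/\lambda)$, we have
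\begin{equation}\label{eq:ell}
\ell(\lambda_0)=(\log\lambda,\,-\log(\lambda+1),\,\tau),\qquad
\ell(\lambda_2)=(\tau,\,\log\lambda,\,-\log(\lambda+1)).
\end{equation}
These two vectors are linearly independent, since $(\log\lambda)^2+\tau\log(\lambda+1)>0$.

\smallskip
\noindent{\it Liouville's inequality.} If $\theta\ne0$ is an algebraic integer of $K$ whose conjugates have absolute value at most $A$, then $|\theta|\ge A^{-2}$. Indeed, its norm is a nonzero integer.

\smallskip
\noindent{\it Siegel's lemma} \cite[\S2.9]{BG}. A system of $I$ homogeneous linear equations in $J>I$ unknowns, with integer coefficients of absolute value at most $A\ge1$, has a nonzero integer solution whose entries have absolute value at most $(JA)^{I/(J-I)}$. This is an application of the box principle.

\section{A lower bound for $|\xi-1|$}\label{sec:lower}

In this section, $\xi\ne1$ is an element of $K$ of norm $\pm1$, and $q$ is a positive integer such that $q\xi$ is an algebraic integer. Liouville's inequality gives $-\log|\xi-1|\le2\|\xi\|+O(\log 2q)$. We need to replace the factor $2$ by a small one. The key point is that if $\xi$ and a unit $u$ are both close to $1$, then the vectors $\ell(\xi)$ and $\ell(u)$ are almost parallel, so a power of $u$ cancels most of $\xi$.

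\begin{proposition}\label{prop:lower}
Let $E\ge64$, let $u>0$ be a unit of $K$ with $0<|\log u|\le1/E$, and put $h=\|u\|$. Then
$$
-\log|\xi-1|\le\kappa_8\,\frac{\|\xi\|+h(h+\log q)}{\log E},
$$
with an effectively computable absolute constant $\kappa_8$.
\end{proposition}

\begin{proof}
We have $|u-1|\le2/E$. Liouville's inequality for $u-1$ gives $E\le8e^{2h}$, so that $h\ge\frac14\log E>1$. In particular, we may assume $|\xi-1|\le1/2$.

\smallskip
{\it Step 1: removing a power of $u$.}
Choose an automorphism $\varphi$ of $K$ with $\bigl|\log|\varphi u|\bigr|=h$. It is not the identity. Replacing $u$ by $1/u$ if necessary, we find an integer $b$ with $0\le b\le\|\xi\|/h$ such that
$$
\beta=\xi u^b\qquad\text{satisfies}\qquad\bigl|\log|\varphi\beta|\bigr|\le h.
$$
We also have $|\log\beta|\le b+1$, and $\beta$ has norm $\pm1$. Hence
$$
\|\beta\|\le h+b+1\le2G,\qquad\text{where}\quad G=b+h+\log q.
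$$
Let $c$ be a positive multiple of $4$. It will be fixed at the very end, and the constants implied by $O$ until then do not depend on it. Put
$$
R=c\left\lceil\frac G{\log E}\right\rceil,\qquad S=c\left\lceil\frac h{\log E}\right\rceil,\qquad T=\frac{RS}4,\qquad W=Rh+SG.
$$
Since $G\ge h\ge\frac14\log E$, we have
\begin{equation}\label{eq:W}
T\log E\ge\frac{cW}8\qquad\text{and}\qquad W\le\frac{10c\,hG}{\log E}\le10c\,\frac{\|\xi\|+h(h+\log q)}{\log E}.
\end{equation}
So it suffices to prove that $|\xi-1|\ge e^{-O(W)}$ for some absolute value of $c$.

If $b<R$, then $\|\xi\|\le bh+\|\beta\|\le2W$, and Liouville's inequality for $q(\xi-1)$ gives what we want. Assume now that $b\ge R$. Then the $4T$ integers
$$
r+bs\qquad(0\le r<R,\quad0\le s<S)
$$
are distinct and less than $bS\le W$. In particular $4T\le W$.

\smallskip
{\it Step 2: the auxiliary polynomial.}
We look for integers $p_{rs}$, not all zero, such that
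$$
P(t)=\sum_{s<S}P_s(t),\qquad P_s(t)=\sum_{r<R}p_{rs}t^{r+bs},
$$
vanishes at $t=1$ to order at least $3T$. This amounts to $3T$ linear equations in $4T$ unknowns, with coefficients $\binom{r+bs}j\le2^W$. Siegel's lemma gives a solution with $|p_{rs}|\le(4T\,2^W)^3\le e^{O(W)}$.

\smallskip
{\it Step 3: a zero estimate.}
The polynomial $Q(t)=\sum_s\xi^sP_s(t)$ is not zero. Let $k$ be its order of vanishing at $t=u$. We claim that $k\le2T$.

Let $d\le S$ be the number of nonzero $P_s$. These polynomials have distinct degrees, so their Wronskian
$$
V(t)=\det\bigl(t^jP_s^{(j)}(t)\bigr)_{0\le j<d,\ P_s\ne0}
$$
is not zero. Each entry in the column of index $s$ is $t^{bs}$ times a polynomial of degree less than $R$. So $V$ has at most $d(R-1)$ zeros other than $0$, counted with multiplicity. Replacing one of the $P_s$ by $P$, or by $Q$, only multiplies $V$ by a nonzero constant. Hence $V$ vanishes to order at least $3T-d+1$ at $1$, and to order at least $k-d+1$ at $u\ne1$. As $R\ge4$, it follows that
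$$
k\le d(R+1)-3T\le T+S\le2T.
$$

\smallskip
{\it Step 4: conclusion.}
Consider the nonzero number
$$
\theta=\frac{u^k}{k!}Q^{(k)}(u)=\sum_{r,s}p_{rs}\binom{r+bs}ku^r\beta^s.
$$
Then $q^S\theta$ is an algebraic integer. Since $R\|u\|+S\|\beta\|+S\log q\le3W$, its conjugates are at most $e^{O(W)}$ in absolute value. By Liouville's inequality, $|\theta|\ge e^{-O(W)}$.

We compare $\theta$ with $\theta_0=u^kP^{(k)}(u)/k!$. From $u\le2$ and $|\xi^s-1|\le2^S|\xi-1|$ we get
$$
|\theta-\theta_0|=\left|\sum_{r,s}p_{rs}\binom{r+bs}ku^{r+bs}(\xi^s-1)\right|\le e^{O(W)}|\xi-1|.
$$
The polynomial $P^{(k)}/k!$ has degree less than $W$ and coefficients bounded by $e^{O(W)}$, so its Taylor coefficients at $1$ are also bounded by $e^{O(W)}$. It vanishes at $1$ to order at least $3T-k\ge T$. Hence, by \eqref{eq:W},
$$
|\theta_0|\le e^{O(W)}(2/E)^T\le e^{O(W)}e^{-cW/8}.
$$
Together, these three estimates give
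$$
e^{-\kappa_9W}\le|\xi-1|+e^{-cW/8},
$$
where $\kappa_9$ is absolute and independent of $c$. We now fix $c\ge8(\kappa_9+1)$, and obtain $|\xi-1|\ge\frac12e^{-\kappa_9W}$.
\end{proof}

\begin{corollary}\label{cor:lower}
For every $\epsilon>0$, uniformly in $n\ge0$, we have
$$
-\log|\xi-1|\le\epsilon\|\xi\|+O_\epsilon\bigl(\log(qN)\bigr).
$$
\end{corollary}

\begin{proof}
Put $E_0=\max\{64,e^{\kappa_8/\epsilon}\}$. If $n\ge E_0$, apply Proposition \ref{prop:lower} with $u=|\lambda_2|=1+1/\lambda$ and $E=n$, noting that $h=\log(\lambda+1)\le\log N\le2\log E$.

There remain finitely many $n<E_0$. By \eqref{eq:ell}, the units $\lambda$ and $|\lambda_2|$ are multiplicatively independent, so they generate a dense subgroup of the positive reals. For each such $n$, a finite search therefore yields a unit $u=\lambda^i|\lambda_2|^j$ with $0<|\log u|\le1/E_0$. Apply the proposition with this $u$ and $E=E_0$; here $h\ll_\epsilon1$.
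\end{proof}

\section{The Siegel equation and a bound for $x$ and $y$}\label{sec:siegel}

Assume \eqref{eq:hyp}, and put $H=\max\{|x|,|y|\}$. Let $\alpha_1,\alpha_2,\alpha_3$ be the numbers $\lambda_i^a$, arranged so that $|\alpha_1|>|\alpha_2|>|\alpha_3|$. With indices taken modulo $3$, set
$$
\gamma_i=x-\alpha_iy,\qquad\omega_i=\gamma_i(\alpha_{i+1}-\alpha_{i+2}),\qquad\Omega=\max_i|\omega_i|,\qquad\Delta=\prod_i|\alpha_i-\alpha_{i+1}|.
$$
The Galois group permutes the indices cyclically. So $\Delta\le8N^{3a}$ is a positive integer, and the $\omega_i$ are conjugate algebraic integers of norm $\pm m\Delta$. Expanding the sums and using $\alpha_1\alpha_2\alpha_3=1$, we find
$$
\sum_i\omega_i=0,\qquad\sum_i\alpha_i\omega_i=\pm y\Delta,\qquad\sum_i\alpha_i^{-1}\omega_i=\pm x\Delta.
$$
The first identity is the Siegel equation. The other two give
\begin{equation}\label{eq:H}
H\le3N^a\Omega/\Delta.
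\end{equation}
Choose distinct indices $i,j,k$ with $|\omega_i|\le|\omega_j|\le|\omega_k|=\Omega$, and put
$$
\xi=-\omega_j/\omega_k.
$$
This number has norm $-1$, so $\xi\ne1$, and $m\Delta\xi$ is an algebraic integer. The Siegel equation shows that $|\omega_j|\ge\Omega/2$, whence
\begin{equation}\label{eq:xi}
|\xi-1|=\frac{|\omega_i|}\Omega=\frac{m\Delta}{|\omega_j|\,\Omega^2}\le\frac{2m\Delta}{\Omega^3}.
\end{equation}

\begin{lemma}\label{lem:xy}
Both $\log H$ and $\|\xi\|$ are $O(\log m+a\log N)$.
\end{lemma}

\begin{proof}
The three numbers $|\omega_1|,|\omega_2|,|\omega_3|$ lie between $\Omega^{-2}$ and $\Omega$, so $\|\xi\|\le3\log\Omega$. By \eqref{eq:xi} and Corollary \ref{cor:lower} with $\epsilon=1/2$ and $q=m\Delta$,
$$
3\log\Omega\le\tfrac32\log\Omega+O\bigl(\log(m\Delta N)\bigr).
$$
Thus $\log\Omega\ll\log m+a\log N$, and we conclude by \eqref{eq:H}.
\end{proof}

\section{A bound for $a$}\label{sec:a}

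Put $\eta=\rho^{-a}$. Then $|\alpha_2/\alpha_1|\le\eta$ and $|\alpha_3/\alpha_2|\le\eta$. Since $\alpha_1^3=(\alpha_1/\alpha_2)(\alpha_1/\alpha_3)$, we also have $|\alpha_1|\ge1/\eta$.

\begin{lemma}\label{lem:zeta}
Suppose $m\eta\le1/8$. Then one of the three numbers
$$
\frac{\gamma_2}{\gamma_3},\qquad\frac{\alpha_1\gamma_2}{\alpha_2\gamma_1},\qquad-\frac{\alpha_2\gamma_1}{\alpha_1\gamma_3},
$$
which we call $\zeta$, satisfies $0<|\zeta-1|\ll m\eta$. It has norm $\pm1$, the number $m\zeta$ is an algebraic integer, and $\|\zeta\|\le\kappa_{10}(\log m+a\log\rho)$ with an effectively computable absolute constant $\kappa_{10}$.
\end{lemma}

\begin{proof}
Put $z=x/y$. In the order given, the three numbers are equal to
$$
\frac{1-\alpha_2/z}{1-\alpha_3/z},\qquad\frac{1-z/\alpha_2}{1-z/\alpha_1},\qquad\frac{\alpha_2}z\cdot\frac{1-z/\alpha_1}{1-\alpha_3/z}.
$$
None of them is $1$. This is clear for the first two, and the third has norm $-1$.

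If $|z|\ge|\alpha_1|/2$, then $|\alpha_3/z|\le|\alpha_2/z|\le2\eta$, and we take the first number. If $|z|\le2|\alpha_3|$, then $|z/\alpha_1|\le|z/\alpha_2|\le2\eta$, and we take the second. In the remaining case, $|\gamma_1|\ge|\alpha_1y|/2\ge1/(2\eta)$ and $|\gamma_3|\ge|x|/2\ge1/2$. As $|\gamma_1\gamma_2\gamma_3|=m$, we get
$$
|1-\alpha_2/z|=|\gamma_2/x|\le4m\eta\le1/2.
$$
It follows that $|z/\alpha_1|\le2\eta$ and $|\alpha_3/z|\le2\eta$, and we take the third number.

The $\alpha_i$ are units, and the $\gamma_i$ are conjugate algebraic integers of norm $\pm m$. So $\zeta$ has norm $\pm1$ and $m\zeta$ is integral. Finally, $\|\alpha_i\|\le a\log N$, and $\|\gamma_i\|\le2\log(2HN^a)$ by Liouville's inequality. The bound for $\|\zeta\|$ now follows from Lemma \ref{lem:xy} and \eqref{eq:rho}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:A}]
If $m\eta>1/8$, then $a\log\rho<\log(8m)$. Otherwise, Lemma \ref{lem:zeta} and Corollary \ref{cor:lower}, applied to $\zeta$ with $q=m$ and $\epsilon=1/(2\kappa_{10})$, give
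$$
a\log\rho\le\tfrac12a\log\rho+O\bigl(\log(mN)\bigr).
$$
In both cases $a\log N\ll\log(mN)$, by \eqref{eq:rho}. Lemma \ref{lem:xy} then gives $\log H\ll\log(mN)$.
\end{proof}

\section{Proof of the last three parts of Theorem \ref{thm:LW}}

If $xy=0$, then $\max\{|x|,|y|\}^3=|F_{n,a}(x,y)|\le m$. So (ii) holds, and the hypotheses of (iii) and (iv) are not met. If $xy\ne0$, then \eqref{eq:A} yields
$$
\log\max\{|x|,|y|\}\ll\log m+\log(|n|+3)\qquad\text{and}\qquad|a|\ll1+\frac{\log m}{\log(|n|+3)}.
$$
Since $\log\log3>0$, the first bound implies (ii), and the second implies both (iii) and (iv). \qed

\section{Elements of small norm and units close to $1$}\label{sec:norm}

Let $\Gamma$ be the group generated by $-1$, $\lambda$ and $\lambda+1$. It consists of units of $\Z[\lambda]$, because $f_n(0)=-1$ and $f_n(-1)=1$. It contains the three $\lambda_i$ and is stable under $\sigma$.

\begin{lemma}\label{lem:norm}
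There is an effectively computable absolute constant $\kappa_{11}$ with the following property. If $\gamma\in\Z[\lambda]$ has norm $\pm m\ne0$ and $n\ge\kappa_{11}m^2$, then the quotient of any two conjugates of $\gamma$ lies in $\Gamma$.
\end{lemma}

\begin{proof}
The vectors \eqref{eq:ell} span the plane of vectors with coordinate sum $0$. So we can multiply $\gamma$ by an element of $\Gamma$ to obtain $\delta\in\Z[\lambda]$ with
\begin{align*}
\ell(\delta)&=\tfrac13(\log m)(1,1,1)+s\,\ell(\lambda_0)+t\,\ell(\lambda_2)\\
&=\tfrac13(\log m)(1,1,1)+(\log N)(s,\,t-s,\,-t)+O(1),
\end{align*}
where $|s|,|t|\le1/2$. The conjugates $\delta_i$ of $\delta$ then satisfy $\delta_i/\delta_j=O(N^{3/2})$. The product $\prod_{i<j}(\delta_i-\delta_j)$ is a sum of six terms of the form $\pm m\delta_i/\delta_j$, so it is $O(mN^{3/2})$. As $\delta\in\Z[\lambda]$, it is also an integer multiple of $n^2+n+7$. If $\kappa_{11}$ is large enough, it must vanish. Then $\delta$ is rational, and the lemma follows.
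\end{proof}

\begin{lemma}\label{lem:gap}
Let $n\ge4$. If $v\in\Gamma$, $v\ne1$ and $\|v\|\le n$, then $|v-1|\ge1/(2N)$.
\end{lemma}

\begin{proof}
Otherwise $v=\lambda^i|\lambda_2|^j$ with $i,j\in\Z$ and $0<|i\log\lambda+j\tau|<1/N<\tau$. This forces $i\ne0$. Changing the signs of both $i$ and $j$ does not affect $\|v\|$, so we may assume $i\ge1$. Since $\tau<1/\lambda$, we get $-j>\lambda\log\lambda-1>n$. By \eqref{eq:ell}, $\|v\|\ge i\tau-j\log(\lambda+1)>n$, a contradiction.
\end{proof}

\section{Proof of the first part of Theorem \ref{thm:LW}}\label{sec:first}

\begin{proof}[Proof of \eqref{eq:B}]
Assume \eqref{eq:hyp} and $n\ge\kappa_{12}m^2$, where $\kappa_{12}$ is a sufficiently large absolute constant. We must show that $a=1$ and $x+y=0$. By Lemma \ref{lem:norm}, all the quotients $\gamma_i/\gamma_j$ lie in $\Gamma$. By \eqref{eq:A},
\begin{equation}\label{eq:small}
\log m+a\log N\ll\log N.
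\end{equation}

Suppose $a\ge2$. By \eqref{eq:rho} we have $m\eta\ll m/N^2$, so Lemma \ref{lem:zeta} applies. The number $\zeta\ne1$ lies in $\Gamma$, and $\|\zeta\|\ll\log N$ by \eqref{eq:small}, so that $\|\zeta\|\le n$. Lemma \ref{lem:gap} gives
$$
\frac1{2N}\le|\zeta-1|\ll\frac m{N^2}.
$$
Thus $n\ll m$, which is impossible for large $\kappa_{12}$.

Hence $a=1$ and $\Delta=n^2+n+7$. Up to sign, the differences of the $\lambda_i$ are the quotients of $\lambda^2+\lambda+1$ by $\lambda$, by $\lambda+1$ and by $\lambda(\lambda+1)$. So the number $\xi\ne1$ of \S\ref{sec:siegel} lies in $\Gamma$, and $\|\xi\|\le n$ by Lemma \ref{lem:xy} and \eqref{eq:small}. Lemma \ref{lem:gap} and \eqref{eq:xi} give $\Omega^3\le4m\Delta N$. By \eqref{eq:H},
$$
H^3\le108\,mN^4/\Delta^2\ll m.
$$
The identity $nxy(x+y)=F_0(x,y)-F_n(x,y)$ now shows that
$$
n\,|xy(x+y)|\le5H^3+m\ll m.
$$
For large $\kappa_{12}$, this forces $x+y=0$. The proof of Theorem \ref{thm:main} is complete.
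\end{proof}

\begin{proof}[Proof of part {\rm(i)} of Theorem \ref{thm:LW}]
Let $m=1$ and $\max\{|x|,|y|\}\ge2$. If $xy=0$, or if $|a|=1$ and $x+y=0$, then $|F_{n,a}(x,y)|=\max\{|x|,|y|\}^3\ge8$, which is excluded. So \eqref{eq:B} gives $|n|\le\kappa_6$, and then \eqref{eq:A} bounds $|a|$, $|x|$ and $|y|$.
\end{proof}

\end{document}
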